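\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

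\begin{document}

\title{A Klyachko theorem for spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arbitrary complex spherical variety with open orbit $G/H$.
We classify the equivariant vector bundles, reflexive sheaves and
principal bundles on $X$. A vector bundle corresponds to an $H$-module
with one filtration for each $G$-stable divisor, subject to a
transversality condition along each such divisor and a compatibility
condition along each orbit. For toric varieties this is Klyachko's
classification. We deduce Helly-type theorems for local freeness, a
splitting theorem in low rank, and an extension theorem for homogeneous
bundles on symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a toric variety over $\C$ with torus $T$, and let $x_0$ be a
point of the open orbit. If $\cE$ is an equivariant vector bundle on $X$,
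every invariant prime divisor defines a filtration of the fiber
$\cE_{x_0}$. Klyachko proved that these filtrations are a complete
invariant, and determined which families occur
\cite[Theorem~2.2.1]{Klyachko}:

\begin{theorem}\label{thm:toric}
Equivariant vector bundles on $X$ are equivalent to finite-dimensional
vector spaces $V$ with one filtration for each ray of the fan, subject to
the following condition. For every cone $\sigma$, the subtorus $T_\sigma$
spanned by $\sigma$ has a representation on $V$ which induces the
filtrations of all the rays of $\sigma$.
\end{theorem}

For a smooth cone, the condition asks for a basis adapted to several
flags. This is the origin of Klyachko's Helly theorem for flags, and of
its recent extensions to parabolic subgroups \cite{Tsv} and to lattices
over a discrete valuation ring \cite{KKMT}. It is through a
classification like Theorem~\ref{thm:toric} that such statements of
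linear algebra become statements about bundles.

The purpose of this paper is to prove the classification for all
spherical varieties, which are the analogues of toric varieties for
reductive groups.

\subsection*{Bundles on Spherical Varieties}
Let $G$ be a connected reductive group over $\C$. A normal $G$-variety $X$
is \emph{spherical} if a Borel subgroup $B$ has an open orbit $Bx_0$. Let
$H$ be the stabilizer of $x_0$ and $\fh$ its Lie algebra. The $B$-stable
prime divisors which are not $G$-stable are called \emph{colors}, and $X$
is \emph{toroidal} if no color contains a $G$-orbit.

Each $G$-stable prime divisor $D$ is reached from $x_0$ along a
cocharacter $\lambda_D$ of $B$. If $\cE$ is an equivariant bundle, the
fiber $V=\cE_{x_0}$ is an $H$-module, and it is filtered by
\[
 F_D^j=\{w\in V\mid \lim_{t\to0}t^{-j}\lambda_D(t)w
 \text{ exists in }\cE\}.
\]
We also filter $\fh$, letting $\fh_D^i$ consist of the elements all of
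whose $\lambda_D$-weights in $\fg=\operatorname{Lie}G$ are at least $i$.
Finally, the colored cone of an orbit $Y$ determines a parabolic subgroup
$P_Y$ and a subgroup $Q_Y\subseteq P_Y$, which takes the place of
$T_\sigma$.

\begin{theorem}[See Theorem~\ref{thm-main}]\label{thm:intro}
Equivariant vector bundles on a spherical variety $X$ are equivalent to
finite-dimensional $H$-modules $V$ with one filtration $F_D$ for each
$G$-stable prime divisor, subject to two conditions.
\begin{enumerate}
\item $\fh_D^i\cdot F_D^j\subseteq F_D^{i+j}$ for all $D,i,j$.
\item For every orbit $Y$, the action of $H\cap P_Y$ on $V$ extends to a
representation of the reductive quotient of $Q_Y$ which induces the
filtrations of all the $P_Y$-stable prime divisors containing $Y$.
\end{enumerate}
\end{theorem}

Some of the divisors in (2) may be colors. Their filtrations are not
additional data, since they are defined by cocharacters of $H$. The
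theorem makes no assumption on $H$, and $X$ need not be smooth, toroidal,
complete or quasi-projective.

The proof first constructs a bundle near $D$ which is equivariant only
for a parabolic subgroup. Using logarithmic vector fields, we show that
(1) is exactly the condition for the rest of $G$ to act. We then compare
the resulting reflexive sheaf with an explicit model near each orbit.

The classification has the following Helly-type consequence.

\begin{theorem}[See Theorem~\ref{thm:helly}]
Let $\cE$ be an equivariant reflexive sheaf of rank $r$ on a smooth
spherical variety $X$. If $\cE$ is locally free along the orbits of
codimension at most $2(r+1)^2$, then it is a vector bundle. If $X$ is
toroidal, codimension at most $r+1$ suffices.
\end{theorem}

The toroidal bound is sharp for $r\ge2$. We do not claim that the general
bound is.

\subsection*{Related Work}
The closest results are due to Kato and to Asok and Parson. Kato
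\cite{Kato} extended Theorem~\ref{thm:toric} to smooth partial
compactifications of a reductive group with normal crossing boundary.
Asok and Parson \cite{AP} announced descriptions for a restricted class
of spherical varieties. The idea of combining Klyachko's filtrations with
a condition on a Lie algebra action, as in (1), comes from these two
papers. Asok \cite{Asok} treated certain affine varieties and asked for a
concrete description of equivariant bundles on normal varieties with a
dense orbit. Theorem~\ref{thm:intro} answers this question for all
spherical varieties.

In other directions, Ilten and S\"u\ss{} \cite{IS} studied torus actions
of higher complexity, and toric principal bundles were classified in
\cite{BDP,KM}. Our main tool is the local structure theorem of Brion,
Luna and Vust \cite{BLV}. For the use of logarithmic vector fields on
such varieties, see \cite{BienBrion}.

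\subsection*{Organization of the Paper}
Section~\ref{sec:review} collects the facts on spherical varieties that we
need. The classification is stated and proved in
Section~\ref{sec:main}. Section~\ref{sec:helly} contains the Helly,
splitting and extension theorems. Section~\ref{sec:buildings} treats
principal bundles in terms of Tits buildings.

\section{Spherical Varieties: Review}\label{sec:review}

We keep the notation $G,B,X,x_0,H$. All modules over algebraic groups are
rational. Filtrations of a finite-dimensional space $V$ are decreasing,
indexed by $\Z$, and run from $V$ to $0$. The \emph{weight filtration} of
a cocharacter of $\GL(V)$ is $F^j=\bigoplus_{i\ge j}V_i$, where $t$ acts
on $V_i$ by $t^i$.

The variety $X$ has finitely many $B$-orbits. Let $P\supseteq B$ be the
stabilizer of $Bx_0$ and $R$ its unipotent radical. We use two forms of
the local structure theorem; see \cite{BLV,Knop}, \cite[\S3]{Perrin} and
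\cite[\S\S15, 29]{Timashev}.

\begin{theorem}\label{thm:LST1}
Suppose that $X$ is toroidal, and let $X^\circ$ be the complement of the
colors. There are a Levi subgroup $L$ of $P$ and a closed $L$-stable
subvariety $Z\ni x_0$ of $X^\circ$ such that $R\times Z\to X^\circ$ is an
isomorphism. The group $L_0=P\cap H$ satisfies
$[L,L]\subseteq L_0\subseteq L$, and $Z$ is a toric variety for the torus
$A=L/L_0$. Intersection with $Z$ is a bijection from $G$-orbits to
$A$-orbits.
\end{theorem}

For a $G$-orbit $Y$ in an arbitrary $X$, let $U_Y$ be the complement of
the $B$-stable prime divisors which do not contain $Y$. Let
$P_Y\supseteq P$ be its stabilizer, with unipotent radical $R_Y$.

\begin{theorem}\label{thm:LST2}
The open set $U_Y$ is affine and equals
$\{x\mid Y\subseteq\overline{Bx}\}$. There are a Levi subgroup $L_Y$ of
$P_Y$ and a closed $L_Y$-stable subvariety $S\ni x_0$ of $U_Y$ such that
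$R_Y\times S\to U_Y$ is an isomorphism. The $L_Y$-variety $S$ is
spherical. Its unique closed orbit is $S\cap Y$, and $[L_Y,L_Y]$ acts
trivially on this orbit.
\end{theorem}

In both statements, the slice has been moved through $x_0$ by conjugating
with the unipotent radical.

Let $X^1\subseteq X$ be the union of the orbits of codimension at most
one. It is open, smooth and toroidal, and its complement has codimension
at least two. From now on $L,L_0,A,Z$ are those given by
Theorem~\ref{thm:LST1} for $X^1$.

\begin{definition}
A cocharacter $\lambda\colon\Gm\to B$ is \emph{adapted} to a $B$-stable
prime divisor $D$ if $\lim_{t\to0}\lambda(t)x_0$ exists and lies in the
dense $B$-orbit of $D$. We write $U_D$ for the union of this orbit and
$Bx_0$. It is a smooth open subset of $X$.
\end{definition}

If $D$ is $G$-stable, then $D\cap Z$ is a toric divisor, with primitive
ray generator $v_D\colon\Gm\to A$. The connected center of $L$ lies in $B$
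and surjects onto $A$. We fix a central cocharacter $\lambda_D$ of $L$
lifting a positive multiple $m_Dv_D$. It is adapted to $D$, and
\begin{equation}\label{eq:roots}
 \lambda_D(\zeta)\in H\quad\Longleftrightarrow\quad\zeta^{m_D}=1 .
\end{equation}

Let $\cD_Y$ be the set of $P_Y$-stable prime divisors containing $Y$. It
includes all the $G$-stable prime divisors containing $Y$, and it may
include colors.

\begin{lem}\label{lem:colors}
A color $D\in\cD_Y$ has an adapted cocharacter $\lambda_D$. Moreover,
there is a cocharacter $\mu_D$ of $H$ such that
$\lambda_D(t)\mu_D(t)^{-1}$ has a limit in $G$ as $t\to0$.
\end{lem}

\begin{proof}
The divisor $D\cap S$ is $L_Y$-stable in the spherical $L_Y$-variety $S$.
The construction above gives a cocharacter $\lambda$ of $B\cap L_Y$
adapted to it. Since $B=R_Y(B\cap L_Y)$, it is also adapted to $D$.

The limit point $x$ lies in the smooth variety $Gx_0$ and is fixed by
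$\lambda$. By \cite{BB}, the points of $Gx_0$ attracted to $x$ form a
smooth locally closed subvariety $C$, whose tangent space at $x$ is the
positive weight part of $T_x(Gx_0)$. Put
\[
 G_+=\{u\in G\mid \lambda(t)u\lambda(t)^{-1}\to1\}.
\]
The orbit $G_+x$ lies in $C$ and has the same tangent space at $x$. It is
therefore a $\lambda$-stable neighborhood of $x$ in $C$, so it equals $C$.
Write $x_0=ux$ with $u\in G_+$. Then $\mu=u\lambda u^{-1}$ fixes $x_0$,
and $\lambda(t)\mu(t)^{-1}\to u^{-1}$.
\end{proof}

We fix $\lambda_D$ and $\mu_D$ for each color that belongs to some
$\cD_Y$.

The connected group $P_Y$ acts on each unit of $\C[U_Y]$ by a character.
These characters are the weights of $B$-eigenfunctions orthogonal to the
colored cone of $Y$. Define $Q_Y\subseteq P_Y$ to be the intersection of
their kernels. Then $Q_Y/R_Y$ is reductive and $P_Y/Q_Y$ is a torus. The
units, normalized to take the value $1$ at $x_0$, define a
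$P_Y$-equivariant morphism
\[
 \pi_Y\colon U_Y\longrightarrow P_Y/Q_Y,\qquad \pi_Y(x_0)=1 .
\]
In particular $H\cap P_Y\subseteq Q_Y$. For $D\in\cD_Y$, the cocharacter
$\pi_Y(\lambda_D(t)x_0)$ of this torus has a limit at $t=0$. Hence it is
trivial, and $\lambda_D$ takes values in $Q_Y$.

\section{Classification of Equivariant Vector Bundles}\label{sec:main}

Let $\lambda_D$ be adapted to $D$, and let $\cE$ be a $B$-equivariant
vector bundle on $U_D$ with fiber $V$ at $x_0$. Set
\begin{equation}\label{eq:filtration}
 F_D^j(\cE)=\{w\in V\mid \lim_{t\to0}t^{-j}\lambda_D(t)w
 \text{ exists in }\cE\}.
\end{equation}
This applies to every $G$-equivariant reflexive sheaf on $X$. Indeed, such
a sheaf is locally free on $X^1$, because its non-free locus is
$G$-stable of codimension at least two. For $G$-stable $D$, let
$\fh_D^i$ be the intersection of $\fh$ with the $i$-th step of the weight
filtration of $\operatorname{Ad}\circ\lambda_D$ on $\fg$.

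\begin{definition}\label{def:datum}
A \emph{Klyachko module} for $X$ is a finite-dimensional $H$-module $V$
with a filtration $F_D$ for each $G$-stable prime divisor $D$, satisfying
the following integrality and transversality conditions.
\begin{itemize}
\item[(I)] Each $F_D^j$ is $L_0$-stable, and for $\zeta^{m_D}=1$ the
element $\lambda_D(\zeta)$ acts on $F_D^j/F_D^{j+1}$ by $\zeta^j$.
\item[(T)] $\fh_D^i\cdot F_D^j\subseteq F_D^{i+j}$ for all $i,j$.
\end{itemize}
Morphisms are $H$-linear maps which preserve the filtrations. For a color
$D\in\cD_Y$, let $F_D$ denote the weight filtration of $\mu_D$ on $V$. We
call the module \emph{compatible} with an orbit $Y$ if the following
holds.
\begin{itemize}
\item[(C$_Y$)] There is a representation $\rho\colon Q_Y\to\GL(V)$ which
is trivial on $R_Y$, agrees with the given action on $H\cap P_Y$, and is
such that $F_D$ is the weight filtration of $\rho\circ\lambda_D$ for every
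$D\in\cD_Y$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-main}
Let $X$ be a spherical variety. The functor
\[
 \cE\longmapsto\bigl(\cE_{x_0},(F_D(\cE))_D\bigr)
\]
is an equivalence from the category of $G$-equivariant reflexive sheaves
on $X$ to the category of Klyachko modules. The sheaf $\cE$ is locally
free along an orbit $Y$ if and only if its module satisfies
\textup{(C$_Y$)}.
\end{theorem}

If $Y$ is the dense orbit of a $G$-stable divisor $D$, then (C$_Y$)
implies (I) for $D$, since $\lambda_D$ commutes with
$L_0\subseteq H\cap P_Y$. Thus Theorem~\ref{thm-main} contains
Theorem~\ref{thm:intro}.

There are two steps in the proof. The first classifies the equivariant
extensions of the homogeneous bundle $\cV=G\times^HV$ across the
$G$-stable divisors. The second describes the equivariant bundles on the
charts $U_Y$.

\subsection{Step 1: Extension Across a Divisor}

A $B$-equivariant bundle on $Bx_0$ is determined by its fiber at $x_0$,
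regarded as a $(B\cap H)$-module. The next lemma reduces regularity along
$D$ to a question about a single curve.

\begin{lem}\label{lem:curve}
Let $\lambda_D$ be adapted to a $B$-stable prime divisor $D$, and let
$\cE,\cE'$ be $B$-equivariant vector bundles on $U_D$. A $B$-equivariant
morphism $s\colon\cE\to\cE'$ over $Bx_0$ extends to $U_D$ if and only if
\[
 s_{x_0}\bigl(F_D^j(\cE)\bigr)\subseteq F_D^j(\cE')\quad\text{for all }j.
\]
\end{lem}

\begin{proof}
Let $c\colon\Af^1\to U_D$ extend $t\mapsto\lambda_D(t)x_0$. Suppose that
$s$ has a pole of order $k>0$ along $D$. Its leading term is a nonzero
invariant section of $\mathcal{H}om(\cE,\cE')(kD)$ over the $B$-orbit
$D\cap U_D$. It therefore does not vanish at $c(0)$, and $c^*s$ has a
pole. Thus $s$ is regular if and only if $c^*s$ is.

A $\Gm$-equivariant bundle on $\Af^1$ has a homogeneous basis. So
$c^*\cE=\Af^1\times V$ for a grading of $V$, and \eqref{eq:filtration} is
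the weight filtration of this grading. The same holds for $\cE'$. The
block $V_j\to V'_i$ of $c^*s$ is $t^{i-j}$ times the corresponding block
of $s_{x_0}$. Hence $c^*s$ is regular exactly when the blocks with $i<j$
vanish.
\end{proof}

For the rest of this step, $D$ is $G$-stable.

\begin{lem}\label{lem:P-extension}
A filtration of the $H$-module $V$ comes from a $P$-equivariant vector
bundle on $U_D$ extending $\cV|_{Bx_0}$ if and only if it satisfies
\textup{(I)}.
\end{lem}

\begin{proof}
Suppose that the filtration comes from such a bundle. The group $L_0$
commutes with $\lambda_D$, so it preserves \eqref{eq:filtration}. Let
$w\in F_D^j$ and $\zeta^{m_D}=1$. The limit in \eqref{eq:filtration} is
unchanged when $t$ is replaced by $\zeta t$, so
\[
 t^{-j}\lambda_D(t)\bigl(\lambda_D(\zeta)w-\zeta^jw\bigr)
 \longrightarrow0 .
\]
This says that $\lambda_D(\zeta)w-\zeta^jw\in F_D^{j+1}$, which proves (I).

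Conversely, assume (I). As $L_0$ is reductive, we can choose $L_0$-stable
complements $V_j$ to $F_D^{j+1}$ in $F_D^j$. Let $\lambda_D(t)$ act on
$V_j$ by $t^j$. By (I) and \eqref{eq:roots}, this extends the action of
$L_0$ to the group $L_D=L_0\lambda_D(\Gm)$. Theorem~\ref{thm:LST1} gives
\[
 U_D=P\times^{L_D}\Af^1,\qquad x_0=[1,1],
\]
where $L_0$ acts trivially on $\Af^1$ and $\lambda_D(t)$ acts by
$t^{m_D}$. The bundle $P\times^{L_D}(\Af^1\times V)$ has the required
fiber and filtration.
\end{proof}

The Lie algebra $\fg$ acts on local sections of $\cV$ by first-order
differential operators $\nabla_\xi$. The following proposition is the key
point of the proof.

\begin{prop}\label{prop:transversality}
Let $\cE$ be a $P$-equivariant vector bundle on $U_D$ extending
$\cV|_{Bx_0}$. The operators $\nabla_\xi$, $\xi\in\fg$, preserve $\cE$ if
and only if $F_D(\cE)$ satisfies \textup{(T)}.
\end{prop}

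\begin{proof}
The vector fields coming from $\fg$ are tangent to $D$. They define a
$P$-equivariant map of vector bundles on $U_D$,
\[
 a\colon\fg\otimes\cO\longrightarrow T_{U_D}(-\log D).
\]
Its restriction to $\fp\otimes\cO$ is already surjective. Indeed, $U_D$ is
the product of $R$ and an open toric subvariety of $Z$. The Lie algebra of
$R$ spans the tangent bundle of the first factor, and that of $A$ spans the
logarithmic tangent bundle of the second. Hence $\cI=\ker a$ is a
$P$-equivariant subbundle, and
\begin{equation}\label{eq:sum}
 \fg\otimes\cO=\fp\otimes\cO+\cI .
\end{equation}
The fiber of $\cI$ at $x_0$ is $\fh$. Since $\cI$ is closed in the trivial
bundle with fiber $\fg$, limits may be computed in $\fg$. This gives
$F_D^i(\cI)=\fh_D^i$.

Extend $\xi\mapsto\nabla_\xi$ to $\fg\otimes\cO$ by $\cO$-linearity. The
sections of $\fp\otimes\cO$ preserve $\cE$. By \eqref{eq:sum}, $\fg$
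preserves $\cE$ if and only if $\cI$ does. For a section $\eta$ of $\cI$,
the Leibniz rule shows that $\nabla_\eta$ is $\cO$-linear. Thus
$\eta\otimes s\mapsto\nabla_\eta s$ is an equivariant morphism of vector
bundles
\[
 \cI\otimes\cE\longrightarrow\cE\qquad\text{over }Bx_0 .
\]
Its value at $x_0$ is the action $\fh\otimes V\to V$. The filtration of
$\cI\otimes\cE$ is the tensor product filtration, as one sees from
homogeneous bases on $\Af^1$. By Lemma~\ref{lem:curve}, the morphism
extends to $U_D$ if and only if (T) holds.
\end{proof}

\begin{prop}\label{prop:reflexive}
The functor of Theorem~\ref{thm-main} is an equivalence from equivariant
reflexive sheaves to Klyachko modules.
\end{prop}

\begin{proof}
Since $X$ is normal, restriction and direct image identify equivariant
reflexive sheaves on $X$ with equivariant vector bundles on $X^1$. By
Lemma~\ref{lem:P-extension} and Proposition~\ref{prop:transversality},
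their filtrations satisfy (I) and (T). An $H$-linear map of fibers is the
same as an equivariant morphism over $G/H$. By Lemma~\ref{lem:curve}, it
has no pole along the $G$-stable divisors exactly when it preserves the
filtrations. So the functor is fully faithful.

Now let $(V,(F_D)_D)$ be a Klyachko module. Let $X_D$ be the union of
$G/H$ and the dense orbit of $D$. Two such open sets meet in $G/H$, so it
is enough to extend $\cV$ to each $X_D$. Glue $\cV$ to the bundle on $U_D$
given by Lemma~\ref{lem:P-extension}. The complement of $G/H\cup U_D$ in
$X_D$ has codimension at least two, so the result extends to a reflexive
sheaf $\cE\subseteq\iota_*\cV$, where $\iota\colon G/H\to X_D$ is the
inclusion. By Proposition~\ref{prop:transversality}, $\cE$ is stable under
$\fg$.

It remains to pass from $\fg$ to $G$. The normal variety $X_D$ has only one
closed orbit. By Sumihiro's theorem it carries an ample $G$-linearized line
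bundle $\mathcal L$; see \cite{KKLV}. For large $k$, the sheaf
$\cE\otimes\mathcal L^k$ is generated by its global sections. These form a
$\fg$-stable subspace of the rational $G$-module
$\Gamma(G/H,\cV\otimes\mathcal L^k)$, hence a $G$-submodule, because $G$ is
connected. So $\cE$ is a $G$-equivariant subsheaf of $\iota_*\cV$. It is
therefore locally free on $X_D$, and its filtration is $F_D$ by
construction.
\end{proof}

\subsection{Step 2: Local Models Along an Orbit}

Fix an orbit $Y$. To a representation $\rho\colon Q_Y/R_Y\to\GL(V)$ we
attach the $P_Y$-equivariant bundle
\[
 \cE_\rho=\pi_Y^*\bigl(P_Y\times^{Q_Y}V\bigr)
\]
on $U_Y$. Over $\pi_Y^{-1}(1)$ it is trivial with fiber $V$, and $Q_Y$ acts
through $\rho$. For $D\in\cD_Y$, the curve $\lambda_D(t)x_0$ and its limit
lie in $\pi_Y^{-1}(1)$. Consequently,
\begin{equation}\label{eq:model}
 F_D(\cE_\rho)\text{ is the weight filtration of }\rho\circ\lambda_D .
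\end{equation}

\begin{prop}\label{prop:model}
The map $\pi_Y$ restricts to an isomorphism $S\cap Y\to P_Y/Q_Y$. Every
$P_Y$-equivariant vector bundle on $U_Y$ is isomorphic to some $\cE_\rho$.
\end{prop}

\begin{proof}
Put $O=S\cap Y$. By Theorem~\ref{thm:LST2}, the algebra $\C[O]$ is spanned
by $L_Y$-eigenfunctions. By complete reducibility, each of them lifts to an
eigenfunction on $S$, and thus to a $P_Y$-eigenfunction $f$ on $U_Y$. The
zero divisor of $f$ is $B$-stable, so all its components contain
$Y\cap U_Y$. But $f$ does not vanish on $O$. Hence $f$ is a unit, and it
is pulled back by $\pi_Y$. This shows that $\pi_Y|_O$ is a closed
immersion. It is surjective by equivariance.

The second assertion follows from the equivariant Nakayama lemma; compare
\cite{BH}. Since $U_Y=P_Y\times^{L_Y}S$, we may work with an
$L_Y$-equivariant bundle $\cE$ on $S$. Its restriction to $O$ comes from a
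representation $\rho$ of $L_Y\cap Q_Y\simeq Q_Y/R_Y$. As $S$ is affine and
$L_Y$ is reductive, the isomorphism $\cE_\rho|_O\to\cE|_O$ lifts to an
equivariant morphism over $S$. The locus where this morphism is not
invertible is closed, $L_Y$-stable and disjoint from the unique closed
orbit $O$. It is therefore empty.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The equivalence is Proposition~\ref{prop:reflexive}. Let $\cE$ be an
equivariant reflexive sheaf with module $(V,(F_D)_D)$. We first note that
\begin{equation}\label{eq:all}
 F_D(\cE)=F_D\qquad\text{for every }D\in\cD_Y .
\end{equation}
This holds by definition if $D$ is $G$-stable. If $D$ is a color, then
$\lambda_D(t)=g(t)\mu_D(t)$ with $g\colon\Af^1\to G$ regular, by
Lemma~\ref{lem:colors}. So $t^{-j}\lambda_D(t)w$ has a limit in $\cE$ if and
only if $t^{-j}\mu_D(t)w$ has a limit in $V$.

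Suppose that $\cE$ is locally free along $Y$. Every orbit meeting $U_Y$ has
$Y$ in its closure, so $\cE$ is locally free on $U_Y$. By
Proposition~\ref{prop:model}, $\cE|_{U_Y}\simeq\cE_\rho$. Using this
isomorphism at $x_0$, we regard $\rho$ as a representation on $V$. It agrees
with the given action on the stabilizer $H\cap P_Y$. Now \eqref{eq:model}
and \eqref{eq:all} give (C$_Y$).

Conversely, let $\rho$ be as in (C$_Y$). The identity of $V$ is
$(H\cap P_Y)$-linear, so it defines an equivariant isomorphism
$\cE_\rho\to\cE$ over the open orbit $P_Yx_0$. The prime divisors of $U_Y$
disjoint from this orbit are the traces of the members of $\cD_Y$. For each
$D\in\cD_Y$ the two filtrations agree, by \eqref{eq:model} and
\eqref{eq:all}. Lemma~\ref{lem:curve} then extends the isomorphism and its
inverse to $U_D$. The two sheaves are thus isomorphic outside a subset of
codimension at least two in $U_Y$. Both are reflexive, so
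$\cE|_{U_Y}\simeq\cE_\rho$. Hence $\cE$ is locally free along $Y$.
\end{proof}

The following examples show the role of each condition.

\begin{example}
Let $G=T$ and $H=1$, and take $\lambda_D=v_D$. Conditions (I) and (T) are
empty. If $Y$ corresponds to the cone $\sigma$, then $Q_Y=T_\sigma$. We
recover Theorem~\ref{thm:toric}.
\end{example}

\begin{example}
Let $G=\SL_2$ act on $\mathbb P^1\times\mathbb P^1$, with $B$ upper
triangular and $x_0=(1,-1)$; compare \cite{AP}. The torus $H$ has Lie
algebra spanned by
$\xi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For the
diagonal $D$ we take $\lambda_D(t)=\operatorname{diag}(t,t^{-1})$, so that
$\fh_D^{-2}=\fh$ and $\fh_D^{-1}=0$. An equivariant bundle is thus an
$H$-module with a filtration stable under $-1\in H$, such that $-1$ acts on
$F^j/F^{j+1}$ by $(-1)^j$ and $\xi F^j\subseteq F^{j-2}$.
\end{example}

\begin{example}
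Let $G=\SL_n$ act on $\C^n$, with $n\ge2$. There are no $G$-stable
divisors, so every $H$-module is a Klyachko module. For $Y=\{0\}$ we have
$Q_Y=G$ and $\cD_Y=\varnothing$. Condition (C$_Y$) says that $V$ extends to
a $G$-module.

Next let $G=\SL_2\times\Gm^2$ act on pairs $(v,w)\in\C^2\oplus\C^2$. The
colors are $\{v_2=0\}$ and $\{w_2=0\}$. For $Y=\{v\ne0,\ w=0\}$ we have
$P_Y=B$, and $\cD_Y$ consists of $\{\det(v,w)=0\}$ and the color
$\{w_2=0\}$. So colors do occur in (C$_Y$).
\end{example}

\begin{rmk}
For a $G$-module $W$, the filtrations of the bundle $X\times W$ are the
weight filtrations of the $\lambda_D$. Theorem~\ref{thm-main} therefore
computes global sections: $\Hom_G(W,\Gamma(X,\cE))$ is the space of
$H$-linear maps $W\to V$ which preserve all the filtrations.
\end{rmk}

\section{Helly Theorems for Spherical Varieties}\label{sec:helly}

A basis is \emph{adapted} to a filtration if each step is spanned by basis
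vectors. We use Klyachko's Helly theorem
\cite[Theorem~6.1.2]{Klyachko}; see also \cite[Section~2]{KKMT}.

\begin{theorem}\label{thm:flags}
Finitely many filtrations of an $m$-dimensional space have a common adapted
basis as soon as every subfamily of at most $m+1$ of them has one.
\end{theorem}

\subsection{Local freeness}

On a smooth toroidal variety, compatibility is again a question about
adapted bases.

\begin{lem}\label{lem:toroidal}
Let $X$ be smooth and toroidal. A Klyachko module satisfies
\textup{(C$_Y$)} if and only if the filtrations $F_D$, $D\in\cD_Y$, are
split by a common decomposition of $V$ into $L_0$-submodules.
\end{lem}

\begin{proof}
Here $P_Y=P$, and $\cD_Y$ consists of the $G$-stable prime divisors
$D_1,\dots,D_k$ containing $Y$. By Theorem~\ref{thm:LST1}, the $v_{D_i}$
are part of a lattice basis. The group $Q_Y/R$ is the preimage in $L$ of
the subtorus $\prod_i v_{D_i}(\Gm)$ of $A$. It is therefore the quotient of
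$L_0\times\Gm^k$ by the subgroup of elements
\[
 \Bigl(\prod_i\lambda_{D_i}(\zeta_i)^{-1},\zeta_1,\dots,\zeta_k\Bigr),
 \qquad \zeta_i^{m_{D_i}}=1 .
\]
Given $\rho$, the joint weight spaces of the $\rho\circ\lambda_{D_i}$ give
the decomposition. Conversely, a decomposition defines a representation of
$L_0\times\Gm^k$ with the prescribed weight filtrations. By (I), it
descends to the quotient.
\end{proof}

\begin{theorem}\label{thm:helly}
Let $\cE$ be an equivariant reflexive sheaf of rank $r\ge1$ on a smooth
spherical variety $X$. Let $m\le r$ be the largest multiplicity of a simple
$L_0$-module in $V=\cE_{x_0}$.
\begin{enumerate}
\item If $X$ is toroidal and $\cE$ is locally free along all orbits of
codimension at most $m+1$, then $\cE$ is locally free.
\item If $\cE$ is locally free along all orbits of codimension at most
$2(r+1)^2$, then $\cE$ is locally free.
\end{enumerate}
\end{theorem}

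\begin{proof}
(1) A filtration by $L_0$-submodules is the same as a filtration of each
multiplicity space $\Hom_{L_0}(\tau,V)$, with $\tau$ simple. By
Lemma~\ref{lem:toroidal}, condition (C$_Y$) says that on each of these
spaces the $F_D$, $D\in\cD_Y$, have a common adapted basis. By
Theorem~\ref{thm:LST1}, a subset of $\cD_Y$ with $k$ elements equals
$\cD_{Y'}$ for an orbit $Y'$ of codimension $k$. The assertion now follows
from Theorems~\ref{thm:flags} and~\ref{thm-main}.

(2) We restrict to a toric subspace, in the spirit of \cite{IS}. Suppose
that $\cE$ is not locally free, and choose an orbit $Y$ of minimal
codimension $d$ in its non-free locus. Then $d>2(r+1)^2$. Put
\[
 M=L_Y\cap Q_Y,\qquad N=S\cap\pi_Y^{-1}(1).
\]
Then $U_Y=P_Y\times^MN$, and by Proposition~\ref{prop:model} the set
$N\cap Y$ is one point. The sheaf $\cE|_N$ is reflexive, and this point is
its non-free locus. The smooth affine $M$-variety $N$ has a dense orbit and
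a fixed point. By Luna's slice theorem \cite{Luna}, it is a linear
representation of $M$, of dimension $d$, with origin $N\cap Y$.

Let $\ell$ be the rank of the image of the identity component $M^\circ$ in
$\GL(N)$. A Borel subgroup of a connected reductive group of rank $\ell$
has dimension at most $2\ell^2$, as one checks on the simple types. The
solvable group $B\cap M$ has the open orbit $Bx_0\cap N$. Hence
$d\le2\ell^2$, and so $\ell\ge r+2$.

Choose $\ell$ weight vectors in $N$, for a maximal torus of $M^\circ$,
whose weights are linearly independent. Their span $N'$ is a smooth
toroidal variety for this torus. The bundle $\cE|_{N'\setminus0}$ extends
to an equivariant reflexive sheaf on $N'$, which is locally free in
codimension at most $\ell-1\ge r+1$. By (1) it is locally free. Thus $\cE$
is trivial on the punctured spectrum of the local ring of $N'$ at the
origin.

We conclude with Horrocks' criterion \cite{Horrocks}. It states that a
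vector bundle on the punctured spectrum of a regular local ring of
dimension at least four is trivial if its restriction to the punctured
spectrum of a regular hypersurface is trivial. Since $\ell\ge3$, it applies
along a flag of subspaces from $N'$ to $N$. The reflexive sheaf $\cE|_N$ is
therefore free at the origin, a contradiction.
\end{proof}

\begin{example}
For $m\ge2$ the bound in (1) cannot be lowered. Take the toric variety
$\C^{m+1}$, the space $V=\C^m$, and the filtrations given by $m+1$ lines in
general position. Any $m$ of the lines have a common adapted basis, but the
whole family does not. The sheaf fails to be locally free only at the
origin.
\end{example}

\subsection{Splitting and extension}

\begin{cor}\label{cor:split}
Let $X$ be a spherical variety in which any collection of at most $r+1$
$G$-stable prime divisors has a common point. Let $\cE$ be an equivariant
vector bundle of rank $r$ such that $H$ acts on $\cE_{x_0}$ by scalars.
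Then $\cE$ is a direct sum of equivariant line bundles.
\end{cor}

\begin{proof}
Any $r+1$ or fewer $G$-stable prime divisors contain a common orbit $Y$.
Their cocharacters $\lambda_D$ commute, so (C$_Y$) provides a basis adapted
to their filtrations. By Theorem~\ref{thm:flags}, one basis is adapted to
the filtrations of all the $G$-stable prime divisors. Its lines are
$H$-stable, so they decompose the Klyachko module.
\end{proof}

The hypothesis on the fiber is automatic if $H$ is connected semisimple and
$r$ is smaller than the dimension of every nontrivial $H$-module. For
$H=1$ we recover the splitting of toric bundles of rank less than $n$ on
$\mathbb P^n$. For wonderful group compactifications, compare \cite{Kato}.

Kato also studies a problem of Kostant on extending homogeneous bundles to
the boundary. In this direction we have the following result.

\begin{cor}\label{cor:extension}
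Let $X$ be smooth and toroidal, and suppose that $\fh_D^1=0$ for every
$G$-stable prime divisor $D$. Then there is an exact functor which extends
every homogeneous vector bundle on $G/H$ to an equivariant vector bundle on
$X$.
\end{cor}

\begin{proof}
Let $V$ be an $H$-module. Fix $D$ and a primitive $m_D$-th root of unity
$\zeta$, and put $z_D=\lambda_D(\zeta)\in H$. For $0\le j<m_D$, let $V_j$ be
the $\zeta^j$-eigenspace of $z_D$. Set $F_D^j=\bigoplus_{i\ge j}V_i$. Since
$z_D$ is central in $L_0$, condition (I) holds.

Each $\fh_D^i$ is spanned by eigenvectors of $z_D$. Let $\xi$ be one of
them, with lowest $\lambda_D$-weight $k$. Then $i\le k\le0$, and the
eigenvalue of $\xi$ is $\zeta^k$. So $\xi V_j\subseteq V_{j'}$, where
$0\le j'<m_D$ and $j'\equiv j+k\pmod{m_D}$. As $j+k<m_D$, we get
$j'\ge j+k\ge j+i$. This proves (T).

The joint eigenspaces of the $z_D$ split all the filtrations. By
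Lemma~\ref{lem:toroidal}, we obtain a vector bundle. The representation
$\rho$ defined by these eigenspaces is functorial in $V$. On $U_Y$ our
functor is therefore $V\mapsto\cE_\rho$, which is exact.
\end{proof}

The hypothesis holds for symmetric spaces, and so the corollary applies to
their wonderful compactifications. Indeed, if $\fh$ is the fixed algebra of
an involution $\theta$, the $\lambda_D$ can be chosen in a maximal
$\theta$-split torus \cite[\S26]{Timashev}. Then $\theta$ exchanges the
positive and negative weight spaces of $\lambda_D$, whence $\fh_D^1=0$.

\section{Principal Bundles in Terms of Buildings}\label{sec:buildings}

Let $K\subseteq\GL(W)$ be a linear algebraic group with Lie algebra
$\mathfrak k$. Call two cocharacters $\nu,\nu'$ of $K$ \emph{equivalent} if
$\nu(t)\nu'(t)^{-1}$ has a limit in $K$ as $t\to0$. This happens exactly
when they have the same weight filtration on $W$. Let $\mathfrak B_\Z(K)$
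be the set of equivalence classes. For connected reductive $K$, it is the
set of lattice points in the cone over the Tits building \cite{KM}. A class
$\Phi$ defines a weight filtration $\mathfrak k_\Phi^i$ of $\mathfrak k$.

A \emph{framed} equivariant principal $K$-bundle is an equivariant
principal bundle $\cP\to X$ with a point $p_0$ over $x_0$. The formula
$hp_0=p_0\varphi(h)$ defines a homomorphism $\varphi\colon H\to K$. The
following theorem extends the toric classification of \cite{BDP,KM}.

\begin{theorem}\label{thm:principal}
Let $X$ be a spherical variety. Isomorphism classes of framed equivariant
principal $K$-bundles on $X$ are in bijection with the following data: a
homomorphism $\varphi\colon H\to K$, and a point
$\Phi_D\in\mathfrak B_\Z(K)$ for each $G$-stable prime divisor $D$, such
that
\begin{enumerate}
\item $d\varphi(\fh_D^i)\subseteq\mathfrak k_{\Phi_D}^i$ for all $D$ and
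$i$;
\item for every orbit $Y$ there is a homomorphism $\rho\colon Q_Y\to K$,
trivial on $R_Y$ and equal to $\varphi$ on $H\cap P_Y$, with
$[\rho\circ\lambda_D]=\Phi_D$ for all $D\in\cD_Y$.
\end{enumerate}
Here $\Phi_D$ means $[\varphi\circ\mu_D]$ when $D$ is a color.
\end{theorem}

\begin{proof}
We first extend Proposition~\ref{prop:model} to principal bundles. Let $\cP$
be an $L_Y$-equivariant principal $K$-bundle on $S$. Over the closed orbit
$O$ it agrees with
\[
 \cP_\rho=\pi_Y^*(P_Y\times^{Q_Y}K)
\]
for some $\rho\colon Q_Y/R_Y\to K$. The scheme
$J=\operatorname{Isom}(\cP_\rho|_S,\cP)$ is smooth and affine over $S$, and
it has an invariant section over $O$.

Let $I$ be the ideal of $O$. The lifts of an invariant section modulo $I^n$
to a section modulo $I^{n+1}$ form a nonempty torsor under a rational
$L_Y$-module. Since $L_Y$ is reductive, there is an invariant lift. In the
limit we obtain an equivariant homomorphism of $\C[S]$-algebras
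\[
 \C[J]\longrightarrow\varprojlim\C[S]/I^n .
\]
The isotypic components of $\C[S]$ are finite-dimensional, because $S$ is
spherical, and $\bigcap_nI^n=0$. So each isotypic component of $\C[S]$ maps
isomorphically to that of $\C[S]/I^n$ for large $n$. The homomorphism
therefore takes values in $\C[S]$, and $\cP\simeq\cP_\rho|_S$.

Now let $(\cP,p_0)$ be a framed bundle on $X$, and put
$\cE=\cP\times^KW$. The point $p_0$ identifies $\cE_{x_0}$ with $W$. On each
$U_Y$ we have $\cP\simeq\cP_\rho$. After conjugating $\rho$, we may assume
that the isomorphism respects the framings. Then $\rho=\varphi$ on
$H\cap P_Y$, and by \eqref{eq:model} the weight filtration of
$\rho\circ\lambda_D$ is $F_D(\cE)$. For $G$-stable $D$, this defines a class
$\Phi_D$ which does not depend on $Y$. Together with \eqref{eq:all} for the
colors, it proves (2). Condition (1) is a restatement of (T) for $\cE$.

Conversely, data as in the theorem make $W$ a Klyachko module compatible
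with every orbit. Theorem~\ref{thm-main} gives a vector bundle $\cE$. Over
$G/H$, the bundle $G\times^HK$ is an equivariant reduction of the frame
bundle $\operatorname{Fr}(\cE)$ to $K$. We view it as a rational section of
$\operatorname{Fr}(\cE)/K$. The proof of Theorem~\ref{thm-main} identifies
$\cE|_{U_Y}$ with $\cE_\rho$. The reduction $\cP_\rho$ of $\cE_\rho$ agrees
with ours over $P_Yx_0$, so the section is regular on $U_Y$. Its domain of
definition is $G$-stable and meets every orbit, hence is all of $X$. This
gives a framed bundle with the prescribed data.

Finally, suppose that two framed bundles have the same data. By
Theorem~\ref{thm-main}, the identity of $W$ induces an isomorphism of their
associated vector bundles. It matches the reductions to $K$ over $G/H$, and
therefore over $X$.
\end{proof}

\end{document}
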